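\documentclass[12pt,aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bk{\bm{k}}
\def\gb{\bar\gamma}
\def\sh{\hat s}

\begin{document}
\title{Discriminating Higgs production mechanisms without templates,\\
using correlated jet energy profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jet substructure separates vector-boson fusion (VBF) from gluon fusion (GF) in Higgs plus two jet events, but existing methods need a prediction of what GF events look like. We show how to remove this input. The quark or gluon identities of the two forward jets in GF are independent at leading power, and we calculate the leading tree-level violation in closed form. It consists of a quark-exchange term of order $p_T^2/\hat s$ and a spin term of order $m_H^4/M_{jj}^4$. Provided the two jets fragment independently, the correlation between their energy profiles then distinguishes Standard Model production from both pure VBF and pure GF, with no template for either. Given the quark-jet profile alone, it determines the VBF fraction $f_V$. The calculated corrections shift $f_V$ by less than $10^{-3}$ at a typical LHC phase-space point. We also obtain the statistically optimal estimator, and extend the independence in GF to any number of jets at leading logarithmic accuracy in the high-energy limit.
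\end{abstract}
\maketitle

\section{Introduction}

The Higgs boson couplings to gluons and to weak bosons are probed at the LHC through two production mechanisms, gluon fusion (GF) and vector-boson fusion (VBF). Both populate the final state $H+2$ jets, even when the jets are far apart in rapidity. Perturbative and parton-shower uncertainties in the GF part have long been a concern for VBF measurements \cite{GT,ggFunc}, and they do not shrink as data accumulate.

Rentala, Vignaroli, Li, Li and Yuan \cite{RVLLY} proposed to measure the VBF fraction $f_V$ from the mean jet energy profile (JEP) of the more central jet. They estimated that $100$ fb$^{-1}$ would separate the Standard Model (SM) from pure VBF and from pure GF at $5\sigma$. That estimate takes the predicted VBF and GF profiles, or templates, as exact. The same paper finds a large difference between the resummed profile \cite{LLY} and the one from Pythia.

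Later work gained statistical power with shower deconstruction \cite{SD}, boosted decision trees \cite{Chan} and networks acting on the whole event \cite{CSW}. To turn a classifier score into $f_V$, one still needs its distribution in GF. This depends on the flavour composition of GF and on gluon jets, whose modelling varies between generators \cite{Gras}. Weak supervision \cite{weak} removes process labels from the training, but yields a classifier and not a fraction. Jet topics \cite{topics} do yield fractions, if neither component contains the other. That condition fails here, because some GF events have two quark jets.

Our starting point is that a mixture of two mechanisms correlates the jets. A narrow forward jet makes VBF more likely, and so makes a narrow backward jet more likely. If neither mechanism correlates the jets on its own, the observed correlation measures the mixture. The aim of this paper is to establish this property for GF and to use it. We find the following.
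\begin{enumerate}
\item The tree-level flavour correlation of GF is given by Eq.~(\ref{eq:main}), and is very small in the VBF region.
\item Both pure hypotheses of Ref.~\cite{RVLLY} can be excluded by one test with no templates.
\item The fraction $f_V$ can be measured with no model of the gluon jet, of the GF gluon fraction or of the GF kinematic distributions. The best attainable precision is Eq.~(\ref{eq:CR}).
\end{enumerate}

Several ingredients are known. Leading-power factorization of GF was shown by Del Duca et al.~\cite{DelDuca}, and Andersen, Arnold and Zeppenfeld \cite{AAZ} used it to define a stable azimuthal angle. The closest two-jet observable is the jet-charge asymmetry of Li, Yan and Yuan \cite{charge}, which isolates $W$ fusion by comparison with simulation. Independence also underlies the ABCD method \cite{ABCD} and latent-class analysis \cite{latent}, and our moment formulas are of that type. To our knowledge the application to $f_V$, the power correction (\ref{eq:main}) and the explicit optimum (\ref{eq:CR}) are new. All numbers below are evaluations of formulas; no simulation was performed.

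Section \ref{sec:kin} fixes the kinematics and Sec.~\ref{sec:disc} introduces the discriminant. In Sec.~\ref{sec:GF} we calculate the correlation in GF. Section \ref{sec:fV} constructs estimators of $f_V$, and Sec.~\ref{sec:res} gives their sensitivity. Background is added in Sec.~\ref{sec:bkg}, and we conclude in Sec.~\ref{sec:concl}.

\section{Kinematic Selection}
\label{sec:kin}

Our benchmark is the tight $H\to\gamma\gamma$ selection of Ref.~\cite{RVLLY}, whose jet cuts include
\beq
p_T^j>30\ \text{GeV},\qquad \Delta\eta_{jj}>3.5,\qquad M_{jj}>500\ \text{GeV}.
\eeq
At 14 TeV that paper finds a signal of $1.77$ fb with $f_V=0.68$, and a background of $0.78$ fb.

The parton process is $a\,b\to 1\,2\,H$, with momentum fractions $x_1,x_2$ and $\sh=2p_a\cdot p_b$. Jet 1 has the larger rapidity along $p_a$. We call $(a,1)$ side 1 and $(b,2)$ side 2. The jets have transverse momenta $\bk_i$, written $k_i$ as complex numbers, with relative azimuth $\phi$ and rapidity separation $\Delta y$. We set
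\beq
p_H=\xi_1p_a+\xi_2p_b-\bk_1-\bk_2,\qquad
m_T^2\equiv m_H^2+|\bk_1+\bk_2|^2=\xi_1\xi_2\sh .
\eeq
The light-cone momentum fractions that the jets retain from $a$ and $b$ obey
\beq
z_1=1-\xi_1-\frac{\bk_2^2}{z_2\sh},\qquad z_2=1-\xi_2-\frac{\bk_1^2}{z_1\sh}.
\label{eq:z}
\eeq
We will also use
\beq
w\equiv e^{-\Delta y+i\phi}=\frac{k_1\bar k_2}{z_1z_2\sh}.
\eeq
The cuts make $w$ and $\xi_1\xi_2$ small. The measured momenta of the Higgs boson and the two jets are denoted collectively by $\kappa$. Unless stated otherwise, fractions and averages are taken at fixed $\kappa$.

\section{A New Discriminant: Correlated Jet Energy Profiles}
\label{sec:disc}

Let $\psi_i(r)$ be the fraction of the transverse momentum of jet $i$ that lies within a distance $r$ of its axis, in a single event. Let $t_i$ be $\psi_i(r)$ or any other charge-blind observable of that jet, such as a network score. We assume the usual factorization into jet functions:

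\medskip\noindent
(J) \textit{Given $\kappa$ and the two parton species, the jets develop independently. The distribution of $t_i$ depends on the species only through the distinction between quark and gluon.}
\medskip

\noindent This is the factorization used for one jet in Ref.~\cite{RVLLY}, applied to both. The jet functions are arbitrary, and may include hadronization and the detector response of each jet. As there, we neglect other production modes and VBF--GF interference.

At tree level both VBF jets are quarks, so $t_1$ and $t_2$ are independent in VBF. For GF, let $N_{cd}$ be the rate with jet 1 of type $c$ and jet 2 of type $d$. Here $c,d\in\{q,g\}$, and $q$ includes antiquarks. The covariance of the two gluon indicators is
\beq
\delta=\frac{\det N}{\left(\sum_{cd}N_{cd}\right)^2},
\eeq
and the flavours are independent exactly when $\delta=0$.

Let $\mu_i^V$ and $\mu_i^G$ be the means of $t_i$ in VBF and GF. Their difference is $\Delta_i\equiv\mu_i^V-\mu_i^G=\Gamma_iD_i$, where $\Gamma_i$ is the gluon fraction of jet $i$ in GF and $D_i$ is the quark mean minus the gluon mean. The law of total covariance gives
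\beq
C_{12}\equiv\text{Cov}(t_1,t_2)=f_V(1-f_V)\,\Delta_1\Delta_2+(1-f_V)\,\delta\,D_1D_2 .
\label{eq:cov}
\eeq
If $\delta=0$, then $C_{12}$ vanishes for pure VBF and for pure GF, whatever the profiles are. It is positive for any mixture, as long as $D_1$ and $D_2$ have the same sign. The method therefore depends on the size of $\delta$.

\section{Analysis of Gluon Fusion}
\label{sec:GF}

\subsection{Calculating the flavour correlation}

We work at tree level in the heavy-top limit. Couplings are removed so that the amplitude $M$ tends to twice the four-parton QCD amplitude as $p_H\to0$. With $\Sigma=\sum_j(q_j+\bar q_j)$ summed over $n_f$ flavours, define
\beq
{\cal F}=C_A\,g+C_F\,\Sigma,\qquad \gamma_i=\frac{C_A\,g(x_i)}{{\cal F}(x_i)},\qquad \gb_i=1-\gamma_i .
\eeq
Here ${\cal F}$ is the effective parton density \cite{CM}. We also need the annihilation and valence luminosity fractions
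\begin{align}
\ell_A&=\frac{\sum_j[q_j(x_1)\bar q_j(x_2)+\bar q_j(x_1)q_j(x_2)]}{\Sigma(x_1)\Sigma(x_2)},\nonumber\\
\ell_V&=\frac{\sum_j(q_j-\bar q_j)(x_1)\,(q_j-\bar q_j)(x_2)}{\Sigma(x_1)\Sigma(x_2)} .
\end{align}
We normalize the flavour matrix as
\beq
N_{cd}=\frac{|w|^2}{{\cal F}(x_1){\cal F}(x_2)}\sum_{a,b}f_a(x_1)f_b(x_2)\,\overline{|M|^2}(ab\to cdH).
\eeq
The parton densities $f_a$ are kept as fixed numbers. Only the matrix elements are expanded. We use three known results.

(i) \textit{High-energy limit} \cite{DelDuca}. As $\xi_2\to0$ at fixed $\xi_1$, $\bk_i$ and $m_T$, the product $wM$ has a finite limit. The limit vanishes unless parton 2 has the species and helicity of $b$. Its averaged square depends on that species only through the Casimir $C_b$. The same holds with the sides exchanged.

(ii) \textit{Collinear limit} \cite{CG}. As $\bk_1,\bk_2\to0$ at fixed $\xi_i$, each incoming parton emits a gluon into $gg\to H$. Only channels that preserve the species on each side survive, with
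\begin{gather}
|w|^2\,\overline{|M|^2}\to C_aC_b\left[U_a(\xi_1)U_b(\xi_2)+\cos2\phi\right],\label{eq:coll}\\
U_q=1+\frac{\xi^2}{2(1-\xi)},\qquad U_g=1+\xi^2+\frac{\xi^2}{(1-\xi)^2}.\nonumber
\end{gather}
Each $U$ is the ratio of the unpolarized to the linearly polarized splitting function. The normalization can be read from the two-quark case of Eq.~(\ref{eq:MHV}) below.

(iii) \textit{MHV amplitudes} \cite{MHV}. With two positive and two negative helicities, all taken outgoing, $M$ is a sum of two terms. One is the QCD maximally helicity violating (MHV) formula in angle brackets, and the other is its counterpart in square brackets. Each tends to the QCD amplitude as $p_H\to0$, which fixes their relative phase.

\medskip\noindent\textit{Step 1: analyticity.}
Up to a common factor $\sh^{1/4}$, take the spinors
\beq
|a\rangle=(1,0),\quad |b\rangle=(0,1),\quad |1\rangle=\sqrt{z_1}\,(1,u),\quad |2\rangle=\sqrt{z_2}\,(v,1),
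\label{eq:spinors}
\eeq
where $u=k_1/(z_1\sqrt{\sh})$ and $v=\bar k_2/(z_2\sqrt{\sh})$, so that $uv=w$. Use units $m_T=1$ and write $\bk_i=\lambda\hat\bk_i$, with $\hat\bk_i$ fixed nonzero vectors. We regard $M$ as a function of $(\xi_1,\xi_2,\lambda)$, for small $\xi_i$ and bounded $\lambda$. By Eq.~(\ref{eq:z}) and the implicit function theorem, $z_i$ is analytic and $1-z_i$ is divisible by $\xi_i$.

The denominators of a tree amplitude are spinor brackets and three-parton invariants. Each is a nonvanishing analytic function times a simple factor:
\begin{itemize}
\item $\lambda$ for a bracket within one side;
\item $(\xi_1\xi_2)^{-1/2}$ for a bracket between the sides;
\item $1/\xi_1$ for $(p_H-p_a)^2$ and $(p_H+p_1)^2$, and $1/\xi_2$ for their mirror images.
\end{itemize}
Reversing the sign of all spinors on side 1 shows that the number of brackets between the sides is odd exactly when side 1 contains one quark and one gluon. We call these the quark-exchange channels.

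By (i) and (ii), $wM$ has no pole in $\xi_1$, $\xi_2$ or $\lambda$. It is therefore $\sqrt{\xi_1\xi_2}$ times an analytic function for quark exchange, and analytic otherwise. Hence $N$ is analytic. It is also even in $\lambda$, since $\lambda\to-\lambda$ is a rotation about the beam.

\medskip\noindent\textit{Step 2: boundary values.}
By (i), $N$ has rank at most one if either $\xi_i$ vanishes. So $\det N$ is divisible by $\xi_1\xi_2$. At $\lambda=0$, Eq.~(\ref{eq:coll}) gives
\beq
\det N\big|_{\lambda=0}=\gamma_1\gb_1\gamma_2\gb_2\,\beta(\xi_1)\beta(\xi_2)\cos2\phi,\qquad \beta\equiv U_g-U_q=O(\xi^2).
\label{eq:det0}
\eeq
Next we find the coefficient of $\xi_1\xi_2$ at any $\lambda$. We write $\doteq$ for equality up to multiples of $\xi_1^2$ and $\xi_2^2$. In particular $w^2$, $w(1-z_i)$ and $(1-z_i)^2$ are all $\doteq0$.

\medskip\noindent\textit{Step 3: gluon exchange.}
An amplitude that flips a gluon helicity on side $i$ vanishes at $\xi_i=0$, by (i). By Step 1 it is divisible by $\xi_i$, so its square is $\doteq0$.

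The helicity-conserving amplitudes are MHV. If side 1 is a gluon line, the two colour orderings combine with their denominators into
\beq
\frac1w\left[T^aT^1-\frac{T^1T^a}{1-w}\right]
=\frac{(1-w/2)\,[T^a,T^1]-(w/2)\,\{T^a,T^1\}}{w(1-w)},
\eeq
with $T$ in the representation of side 2. The anticommutator does not interfere with the commutator in the colour sum, so it contributes at relative order $|w|^2$ and can be dropped. For physical helicities $h_i=\pm\frac12$ or $\pm1$, what remains is
\beq
M_{h_1h_2}={\cal C}\left[\frac{F_{h_1h_2}(w)}{w\,z_1^{h_1}z_2^{h_2}}+\frac{z_1^{h_1}z_2^{h_2}\,F_{-h_1,-h_2}(\bar w)}{\bar w}\right].
\label{eq:MHV}
\eeq
The colour average of $|{\cal C}|^2$ is $C_aC_b/2$. Inserting Eq.~(\ref{eq:spinors}) into the MHV numerators gives, in the order $(++,+-,-+,--)$,
\begin{align}
qq:\quad F&=\left(1,\,1,\,1,\,(1-w)^2\right),\nonumber\\
gq:\quad F&=\frac{1-w/2}{1-w}\left(1,\,1,\,1-w,\,(1-w)^3\right),\\
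gg:\quad F&=\frac{1-w/2}{1-w}\left(1,\,1,\,1,\,(1-w)^4\right).\nonumber
\end{align}
In all three rows the helicity average of $F$ is $1-w/2+O(w^2)$. The helicity average of $z_i^{2h_i}$ is $\doteq1$. Squaring Eq.~(\ref{eq:MHV}) gives
\beq
|w|^2\,\overline{|M|^2}\doteq C_aC_b\,\Phi,\qquad \Phi=1+\cos2\phi-2\,\text{Re}\,w .
\eeq
The first power correction to gluon exchange is thus the same for all species, and does not correlate them.

\medskip\noindent\textit{Step 4: quark exchange.}
Here $|wM|^2$ already contains $\xi_1\xi_2$. We need only the term of order $\sqrt{\sh}$ in $M$, and may take $\xi_1=\xi_2=\xi\to0$.

With two gluons $i,j$ of negative outgoing helicity, the colour-ordered amplitude is proportional to \cite{BCEW}
\beq
-\frac{\langle i|p_H|q]^2\langle j\bar q\rangle}{[qj]\,s_{\bar qqj}}\left(\frac1{s_{\bar qq}}+\frac1{s_{\bar qj}}\right)
-\frac{\langle j|p_H|q]^2\langle\bar qi\rangle}{[qi]\,s_{\bar qq}\,s_{\bar qqi}}
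+\frac{\langle\bar q|p_H|q]^2}{\langle\bar qq\rangle[qj][qi][ij]} .
\eeq
Each $\langle\cdot|p_H|\cdot]$ is $O(1/\xi)$, and $q$ and $\bar q$ lie on opposite sides. By the scalings of Step 1, every term is at most $O(1)$ for either placement of the gluons. These amplitudes and their conjugates do not contribute.

Among the MHV amplitudes, order $\sqrt{\sh}$ requires the colour ordering with denominator $uv$ and a numerator linear in $u$ or $v$. This selects the configurations in which the gluon and the quark on each side have physical helicities of the same sign. The two terms of (iii) are then $1/u$ and $1/\bar v$, or their complex conjugates. They must agree at $k_2=-k_1$, so
\beq
|M|\propto\sqrt{\sh}\,\left|\frac1{k_1}-\frac1{k_2}\right| .
\eeq
A QCD channel with $\overline{|M|^2}\to c\,\sh/\bk^2$ therefore becomes
\beq
|w|^2\,\overline{|M|^2}\doteq c\,\chi,\qquad \chi\equiv\frac{|\bk_1-\bk_2|^2}{\sh}.
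\eeq
The $2\to2$ matrix elements \cite{ESW} give $c=4/9$ for $qg\to gq$ and $c=32/27$ for $q\bar q\to gg$. For $gg\to q\bar q$ they give $c=1/6$ for each flavour and each of the two orientations.

\medskip\noindent\textit{Step 5: equal quark flavours.}
The four-quark amplitudes with an $s$- or $u$-channel gluon are at most $O(1)$, so only their interference with Eq.~(\ref{eq:MHV}) matters. In QCD, where $w<0$, this interference tends to $\pm\frac8{27}w^{-1}$ \cite{ESW}. The upper sign is for $qq$ and $\bar q\bar q$, and the lower for $q\bar q$. With the Higgs boson, the $t$-channel factor $1/w$ becomes $1/w+1/\bar w$. The other amplitude doubles, because each of its two terms contains only brackets between the sides and tends to the QCD value. The contribution to $|w|^2\overline{|M|^2}$ is $\doteq\pm\frac{32}{27}\,\bk_1\cdot\bk_2/\sh$.

\medskip\noindent\textit{Step 6: the determinant.}
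Using $g/{\cal F}=\gamma/3$ and $\Sigma/{\cal F}=3\gb/4$, Steps 3 to 5 give
\begin{align}
N_{qq}&\doteq\Phi\,\gb_1\gb_2+\frac{n_f}{27}\,\chi\,\gamma_1\gamma_2+\frac23\,\ell_V\,\gb_1\gb_2\,\frac{\bk_1\cdot\bk_2}{\sh},\nonumber\\
N_{gg}&\doteq\Phi\,\gamma_1\gamma_2+\frac23\,\ell_A\,\chi\,\gb_1\gb_2,\label{eq:N}\\
N_{qg}&\doteq\Phi\,\gb_1\gamma_2+\frac\chi9\,\gamma_1\gb_2,\qquad
N_{gq}\doteq\Phi\,\gamma_1\gb_2+\frac\chi9\,\gb_1\gamma_2.\nonumber
\end{align}
The terms in $\Phi^2$ cancel in the determinant, leaving a term proportional to $\lambda^2\xi_1\xi_2$. Subtract this term and Eq.~(\ref{eq:det0}) from $\det N$. The remainder is divisible by $\xi_1\xi_2$ and by $\lambda^2$, and its coefficient of $\xi_1\xi_2$ is zero. With $p_T$ denoting the scale of $\bk_1$ and $\bk_2$, we have shown that
\begin{align}
\det N={}&\gamma_1\gb_1\gamma_2\gb_2\,\beta(\xi_1)\beta(\xi_2)\cos2\phi\nonumber\\
&+\frac{2\cos^2\phi}{9\sh}\Big[X\,|\bk_1-\bk_2|^2+6\,\ell_V\,\gamma_1\gb_1\gamma_2\gb_2\;\bk_1\cdot\bk_2\Big]
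+O\!\left((\xi_1+\xi_2)\frac{p_T^2}{\sh}\right),\label{eq:main}\\
X={}&\frac{n_f}3\,\gamma_1^2\gamma_2^2-\gb_1^2\gamma_2^2-\gamma_1^2\gb_2^2+6\,\ell_A\,\gb_1^2\gb_2^2.\nonumber
\end{align}
The normalization is $\sum N_{cd}=2\cos^2\phi+O(\xi_1^2+\xi_2^2)$. The remainder in Eq.~(\ref{eq:main}) is uniform in $\xi_1/\xi_2$, and in $p_T/m_T$ on bounded intervals. In particular, \textit{there is no term of order $m_H^2/\sh$.}

\subsection{Estimating its size}

In the collinear limit $\xi_1\xi_2/(z_1z_2)=m_H^2/M_{jj}^2$, so the first term of Eq.~(\ref{eq:main}) contains
\beq
\beta(\xi_1)\beta(\xi_2)=\frac{m_H^4}{M_{jj}^4}\prod_{i}\left(1-\frac{z_i}2+z_i^2\right)\le\frac94\,\frac{m_H^4}{M_{jj}^4}.
\eeq

As an example, take back-to-back jets with $p_T=60$ GeV at the edge of the selection, $M_{jj}=500$ GeV. Let $\xi_1=\xi_2=0.2$, so that $\sqrt{\sh}=625$ GeV, and let $x_1=x_2$, $\gamma_i=1/2$ and $n_f=5$. The first term contributes $0.9\times10^{-4}$ to $\delta$. The second contributes
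\beq
\frac{p_T^2}{288\,\sh}\left(24\,\ell_A-6\,\ell_V-\frac43\right).
\eeq
For $x_1=x_2$, positivity of the parton densities gives $0\le\ell_A\le1/2$ and $0\le\ell_V\le1$. This term is then at most $p_T^2/(27\sh)=3.4\times10^{-4}$ in magnitude. In Eq.~(\ref{eq:cov}), $(1-f_V)\delta$ competes with $f_V(1-f_V)\Gamma_1\Gamma_2\simeq0.054$. The calculated terms amount to less than $0.3\%$ of that signal.

Near $\phi=\pi/2$ the GF rate is small and $\delta$ is larger. In the collinear limit the rate-weighted average over $\phi$ follows from Eq.~(\ref{eq:coll}):
\beq
\langle\delta\rangle_\phi=-\gamma_1\gb_1\gamma_2\gb_2\,\beta(\xi_1)\beta(\xi_2)\left[\frac1{\sqrt{U^2-1}}-\frac1U\right],
\eeq
where $U=\prod_i[\gb_iU_q(\xi_i)+\gamma_iU_g(\xi_i)]$. In the example this is $-4\times10^{-4}$.

The coefficient of $p_T^2/\sh$ is specific to the heavy-top limit. The vanishing of $\delta$ at leading power is not, because (i) holds for any top mass.

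\subsection{Including further radiation}
\label{sec:rad}

Consider any number of partons strongly ordered in rapidity, with the Higgs boson between two of them. Divide the event at $y_H$ into two halves, with total transverse momenta $\bm K_1$ and $\bm K_2$. In the heavy-top limit the squared tree amplitude is \cite{AAZ}
\beq
\overline{|M|^2}\propto\sh^2\,C_aC_b\,\frac{(\bm K_1\cdot\bm K_2)^2}{\bm K_1^2\,\bm K_2^2}\prod_l\frac{\alpha_sC_A}{\bk_l^2},
\eeq
up to a constant factor per parton. Leading-logarithmic virtual corrections multiply each rapidity interval by a Regge factor, which depends on its length and on the transverse momentum exchanged across it \cite{ADW}.

Each exchanged momentum is a sum over partons in one half only. Each $x_i$ is fixed by the outermost parton of its half. The Higgs boson absorbs the constraint on total transverse momentum, and $\sh^2$ cancels against flux and phase space. Therefore
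\beq
d\sigma_{\rm GF}=dy_H\;\cos^2\phi\;d{\cal S}_1(y_H)\;d{\cal S}_2(y_H),
\label{eq:LL}
\eeq
where $\phi$ is now the angle between $\bm K_1$ and $\bm K_2$. The measure $d{\cal S}_i$ involves half $i$ only, and is invariant under its rigid rotation about the beam.

\textit{At fixed $y_H$, rotation-invariant observables of half 1, those of half 2, and the angle $\phi$ are therefore mutually independent, to all orders at leading logarithmic accuracy.} This survives conditioning on such observables of either half, and cuts on the variables conditioned on. One tagging jet should be chosen in each half. At this accuracy $t_i$ may also use the radiation outside the jet, which gives full-event networks much of their advantage \cite{CSW}.

More generally, a correction of relative size $\eta$ that acts on one side at a time cannot correlate the jets at first order. If $G_i$ are the uncorrected distributions, then
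\beq
G_1G_2+\eta\,(E_1G_2+G_1E_2)=(G_1+\eta E_1)(G_2+\eta E_2)+O(\eta^2).
\eeq
We have not calculated effects that link the two sides beyond these approximations. They include the complete next-to-leading-order correction, and underlying-event or pileup fluctuations common to both jets, which violate (J). QCD dijets at large $\Delta y$ offer a control sample for the latter, since their flavours are also independent at leading power \cite{CM}.

\section{The discriminating variable $f_V$}
\label{sec:fV}

Let $Q_i$ and $G_i$ be the distributions of $t_i$ in VBF and GF. For $\delta=0$ the data follow
\beq
P(t_1,t_2)=f_V\,Q_1(t_1)Q_2(t_2)+(1-f_V)\,G_1(t_1)G_2(t_2).
\label{eq:P}
\eeq
We take $0<f_V<1$ and $\Delta_i\ne0$. For now the quark distributions $Q_i$ are known and the $G_i$ are unknown.

One jet cannot then determine $f_V$. For every $f'\le f_V$, the marginal $P_1$ is reproduced by the GF distribution $(P_1-f'Q_1)/(1-f')$. Two jets do not suffice either, unless independence is imposed. Indeed $P-f'Q_1Q_2$ stays nonnegative at least up to
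\beq
f'=f_V+(1-f_V)(1-\Gamma_1)(1-\Gamma_2).
\eeq
Subtracting the largest possible VBF component, as in topic methods, would return at least $0.76$ for $f_V=0.68$ and $\Gamma_i=1/2$, even with a perfect tagger.

\subsection{Moment estimators}

Define the measurable moments $m_i=\langle t_i-\mu_i^V\rangle$ and $m_{12}=\langle(t_1-\mu_1^V)(t_2-\mu_2^V)\rangle$. Equation (\ref{eq:P}) gives $m_i=-(1-f_V)\Delta_i$ and $m_{12}=(1-f_V)\Delta_1\Delta_2$. Hence
\beq
f_V=1-\frac{m_1m_2}{m_{12}},\qquad \mu_1^G=\mu_1^V+\frac{m_{12}}{m_2},\qquad \mu_2^G=\mu_2^V+\frac{m_{12}}{m_1}.
\label{eq:fV}
\eeq
The GF profiles are now outputs of the measurement.

For $\delta\neq0$ one has $m_{12}=(1-f_V)D_1D_2(\Gamma_1\Gamma_2+\delta)$. The value returned by Eq.~(\ref{eq:fV}) is then shifted by
\beq
(1-f_V)\,\frac{\delta}{\Gamma_1\Gamma_2+\delta},
\eeq
whatever observable is used. In the example of Sec.~\ref{sec:GF}, the calculated terms shift it by at most $6\times10^{-4}$.

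The estimator can be written as an event weight. Choose any trial GF means $\hat\mu_i^G$, and define
\beq
Y_i=\frac{t_i-\hat\mu_i^G}{\mu_i^V-\hat\mu_i^G},\qquad
\epsilon_i=\frac{\mu_i^G-\hat\mu_i^G}{\mu_i^V-\hat\mu_i^G}.
\eeq
Thus $\epsilon_i$ is the error of the GF template, relative to the assumed separation. Then
\beq
\langle Y_1\rangle=f_V+(1-f_V)\,\epsilon_1,\qquad
\langle Y_1Y_2\rangle=f_V+(1-f_V)\,\epsilon_1\epsilon_2 .
\label{eq:bias}
\eeq
The first estimator is the template fit of Ref.~\cite{RVLLY}. In the second the template error enters only quadratically. For $\epsilon_i=20\%$ the bias falls from $0.064$ to $0.013$. With the sample values of Eq.~(\ref{eq:fV}) for $\hat\mu_i^G$, the sample mean of $Y_1Y_2$ equals the moment estimator, and the bias vanishes for large samples.

Equation (\ref{eq:bias}) holds at each $\kappa$. The unbinned sum of $Y_1Y_2$, with $\kappa$-dependent means, therefore estimates the total VBF yield without any model of the GF distribution in $\kappa$. If half-event observables are used and VBF correlates them by a known amount, one divides the weight by its VBF average.

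At leading power the quark template can be dropped as well. For $\xi_i\to0$, fix the rapidities and $|\bk_i|$ but leave $\phi$ free. The $x_i$ are then independent of $\phi$, and by Eq.~(\ref{eq:N}) so is the GF flavour composition. The VBF jets are quarks at every $\phi$. So $t_3=-\cos2\phi$ is a third variable that is independent of $t_1$ and $t_2$ within each mechanism. The central moments are
\beq
C_{ij}=f_V(1-f_V)\Delta_i\Delta_j,\qquad C_{123}=f_V(1-f_V)(1-2f_V)\Delta_1\Delta_2\Delta_3 .
\eeq
They satisfy $C_{123}^2+4C_{12}C_{13}C_{23}=[f_V(1-f_V)\Delta_1\Delta_2\Delta_3]^2$. This gives the standard three-variable solution \cite{latent},
\beq
f_V=\frac12-\frac{C_{123}}{2\sqrt{C_{123}^2+4C_{12}C_{13}C_{23}}}.
\label{eq:three}
\eeq
The only remaining input is the sign $\Delta_1\Delta_2\Delta_3>0$. It holds in the SM, where VBF is flat in $\phi$ in this limit and $\Delta_3=1/2$. Unlike Eq.~(\ref{eq:fV}), this formula can receive corrections of order $\xi_i$.

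\subsection{The optimal estimator}

We return to known $Q_i$. Let each $t_i$ be divided into finitely many bins, with $G_i>0$ in every bin. For $n$ events, the Cram\'er--Rao bound on $f_V$ is $1/n$ times the least variance of a weight $W(t_1,t_2)$ whose mean has the same first derivatives as $f_V$ with respect to $(f_V,G_1,G_2)$.

Add a constant so that $\langle W\rangle=f_V$. The derivative in $f_V$ then requires the VBF mean of $W$ to be one and the GF mean to be zero. The derivatives in $G_1$ require $\sum_{t_2}G_2W$ to be independent of $t_1$, and hence zero. The same applies to $G_2$. The constraints are
\beq
\sum_{t_1,t_2}Q_1Q_2W=1,\qquad \sum_{t_1}G_1W=0,\qquad \sum_{t_2}G_2W=0 .
\label{eq:constr}
\eeq
They characterize all weights that are insensitive to the GF templates at first order. No sum of single-jet scores satisfies them. Nor does counting the events that pass a cut on a classifier, since $W$ must take both signs.

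Let $L_i=Q_i/G_i$. Averaging $W$ over bins with equal $L_i$ preserves Eq.~(\ref{eq:constr}) and cannot raise the variance, so we merge such bins. For one jet, consider the equation
\beq
\sum_t\frac{G(t)}{L(t)-\alpha}=0 .
\eeq
Its left side rises from $-\infty$ to $+\infty$ between consecutive values of $L$. There is thus one positive root $\alpha$ in each such interval. For each root define
\beq
e_\alpha(t)=\frac1{L(t)-\alpha},\qquad \frac1{\nu_\alpha}=\sum_tG\,e_\alpha^2 .
\eeq
We have $Le_\alpha=1+\alpha e_\alpha$ and, for distinct roots, $e_\alpha e_{\tilde\alpha}=(e_\alpha-e_{\tilde\alpha})/(\alpha-\tilde\alpha)$. Together with $\sum Ge_\alpha=0$, these give
\beq
\sum Q\,e_\alpha=1,\qquad
\sum G\,e_\alpha e_{\tilde\alpha}=\frac{\delta_{\alpha\tilde\alpha}}{\nu_\alpha},\qquad
\sum Q\,e_\alpha e_{\tilde\alpha}=\frac{\alpha\,\delta_{\alpha\tilde\alpha}}{\nu_\alpha}.
\eeq
The $e_\alpha$ are orthogonal and number one fewer than the bins. They form a basis of the functions with zero GF mean.

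Use primes for jet 2. The general solution of Eq.~(\ref{eq:constr}) is $W=\sum c_{\alpha\alpha'}e_\alpha(t_1)e'_{\alpha'}(t_2)$ with $\sum c_{\alpha\alpha'}=1$, and
\beq
\langle W^2\rangle=\sum_{\alpha,\alpha'}c_{\alpha\alpha'}^2\,\frac{1-f_V+f_V\,\alpha\alpha'}{\nu_\alpha\nu'_{\alpha'}} .
\eeq
The Cauchy--Schwarz inequality gives the minimum. Every locally unbiased estimator obeys
\beq
n\,\text{Var}(\hat f_V)\ge\frac1J-f_V^2,\qquad
J=\sum_{\alpha,\alpha'}\frac{\nu_\alpha\nu'_{\alpha'}}{1-f_V+f_V\,\alpha\alpha'} .
\label{eq:CR}
\eeq
In the optimal weight, $c_{\alpha\alpha'}$ is the corresponding term of this sum divided by $J$.

The bound is attained asymptotically without knowing $G_i$. Use $n_0$ events, with $\sqrt n\ll n_0\ll n$, to estimate $f_V$ from Eq.~(\ref{eq:fV}) and $G_i$ from $(P_i-f_VQ_i)/(1-f_V)$. Build the optimal weight $\hat W$ from these estimates and average it over the other events. By Eq.~(\ref{eq:constr}), its bias is
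\beq
(1-f_V)\sum\hat W\,(G_1-\hat G_1)(G_2-\hat G_2).
\eeq
This is of order $1/n_0\ll n^{-1/2}$ in probability. The variance converges to the bound, because the unique minimizer depends continuously on $(f_V,G_1,G_2)$.

For a perfect flavour tagger there is one root per jet, with $\alpha=\nu_\alpha=\Gamma/(1-\Gamma)$. Then
\beq
n\,\text{Var}(\hat f_V)=f_V(1-f_V)+(1-f_V)\,\frac{1-\Gamma_1}{\Gamma_1}\,\frac{1-\Gamma_2}{\Gamma_2}.
\label{eq:ideal}
\eeq
A perfect tagger on jet 1 alone, with $\Gamma_1$ known exactly, gives a binomial variance equal to this expression without its last factor. For $\Gamma_2\ge1/2$, the second jet fully compensates for giving up the GF model in this ideal case.

\section{Results}
\label{sec:res}

Consider first the two pure hypotheses. For $\delta=0$, $t_1$ and $t_2$ are independent under either one. Permuting $t_2$ among events with the same $\kappa$ then gives the exact null distribution of their correlation, with no template. In practice the dependence on $\kappa$ can be removed by subtracting a fitted mean from each $t_i$. The covariance is then biased only by the product of the two fit errors \cite{SP}.

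Let $\sigma_i^2=\text{Var}(t_i)/\Delta_i^2$. This is the variance per event of the template fit to jet $i$. By Eq.~(\ref{eq:cov}) the correlation coefficient, and the large-sample median significance, are
\beq
\rho=\frac{f_V(1-f_V)}{\sigma_1\sigma_2},\qquad Z=\rho\sqrt n .
\label{eq:rho}
\eeq
With exact templates, the one-jet fit lies $(1-f_V)\sqrt n/\sigma_1$ standard errors from pure VBF. Dropping both templates therefore multiplies the required luminosity by $\sigma_2^2/f_V^2$.

For a continuous score, $\sigma_i$ can be expressed through the area $A_i$ under its VBF-versus-GF ROC curve. Replace the score by its cumulative probability in the mixed sample, which has variance $1/12$. The cumulative distribution of each mechanism has mean $1/2$ in that mechanism. That of GF has mean $A_i$ in VBF, and that of VBF has mean $1-A_i$ in GF. Hence $\Delta_i=A_i-1/2$, and the rank correlation is
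\beq
\rho=12\,f_V(1-f_V)\left(A_1-\tfrac12\right)\left(A_2-\tfrac12\right).
\eeq

Next consider the measurement of $f_V$. Since Eq.~(\ref{eq:bias}) is stationary in $\hat\mu_i^G$, the moment estimator has the large-sample variance of $Y_1Y_2$ at $\epsilon_i=0$. If each $Y_i$ has variance $\sigma_0^2$ within either mechanism, then $\sigma_i^2=\sigma_0^2+f_V(1-f_V)$ and
\beq
n\,\text{Var}(\hat f_V)=f_V(1+\sigma_0^2)^2+(1-f_V)\,\sigma_0^4-f_V^2 .
\label{eq:var}
\eeq

Table \ref{tab:1} evaluates Eqs.~(\ref{eq:rho}) and (\ref{eq:var}) for the benchmark of Sec.~\ref{sec:kin}. It takes the two jets to be equally informative and $f_V$ to be constant in $\kappa$, so it is an illustration and not a detector-level forecast. Variation of $f_V$ would lower the average of $f_V(1-f_V)$.

\begin{table}[h]
\begin{tabular}{|c|cc|c|c|}
\hline
Input per jet & $\sigma_i^2$ & $\rho$ & $5\sigma$ luminosity [fb$^{-1}$] & Error on $f_V$, 3 ab$^{-1}$\\
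\hline
Ref.~\cite{RVLLY} & 0.44 & 0.49 & 58 & 0.010\\
$A=0.85$ & 0.68 & 0.32 & 140 & 0.014\\
$A=0.734$ & 1.52 & 0.14 & 690 & 0.026\\
$A=0.65$ & 3.70 & 0.059 & 4100 & 0.057\\
\hline
\end{tabular}
\caption{Luminosity needed to exclude both pure hypotheses with no templates, and statistical error on $f_V$ with no GF template. Background is not included.}
\label{tab:1}
\end{table}

The first row uses the error quoted in Ref.~\cite{RVLLY}, $0.05$ for 177 events. At that resolution $\sigma_2^2/f_V^2=0.96$, so removing the templates would cost no luminosity.\footnote{The luminosities in Ref.~\cite{RVLLY} add the errors of two hypotheses in quadrature. This ratio compares the two methods with a single error in each.} We regard this row as optimistic. By the one-jet form of Eq.~(\ref{eq:ideal}), even a perfect tagger reaches $\sigma_i^2=0.44$ only if $\Gamma_i\gtrsim0.59$. For orientation on the other rows, Ref.~\cite{CSW} reports $A=0.734$ for a single jet and $0.94$ for the whole event, with looser cuts and without fixing $\kappa$.

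\section{Effect of Background}
\label{sec:bkg}

The two jets in the $\gamma\gamma jj$ continuum need not be independent. Our estimators, however, are built from averages of event weights, and these can be subtracted. Suppose the background average is measured in the $m_{\gamma\gamma}$ sidebands. For any weight $W$, including the product $t_1t_2$,
\beq
\langle W\rangle_S=\left(1+\frac BS\right)\langle W\rangle_{\rm obs}-\frac BS\,\langle W\rangle_B .
\eeq
The permutation test is then replaced by the large-sample test on the subtracted covariance.

To estimate the cost we follow Ref.~\cite{RVLLY} in giving background and signal the same variance per event. With $B$ sideband events, variances grow by $1+2B/S=1.88$. The results are in Table \ref{tab:2}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Input per jet & $5\sigma$ luminosity [fb$^{-1}$] & Error on $f_V$, 3 ab$^{-1}$ & $\epsilon_*$\\
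\hline
Ref.~\cite{RVLLY} & 110 & 0.014 & 4\%\\
$A=0.85$ & 260 & 0.019 & 6\%\\
$A=0.734$ & 1300 & 0.036 & 11\%\\
$A=0.65$ & 7700 & 0.078 & 24\%\\
\hline
\end{tabular}
\caption{As Table \ref{tab:1}, with background. The last column is the error on $f_V$ divided by $1-f_V$.}
\label{tab:2}
\end{table}

The last column gives the comparison with template methods. The first relation in Eq.~(\ref{eq:bias}) applies to any event score, however powerful. If the GF template of that score has relative error $\epsilon$, its bias is $(1-f_V)\epsilon$ at every luminosity. For $|\epsilon|>\epsilon_*$, this bias alone exceeds the statistical error of our estimator. The threshold $\epsilon_*$ falls as the inverse square root of the luminosity, until departures from Eq.~(\ref{eq:P}) or errors in the quark template matter.

\section{Summary and Conclusions}
\label{sec:concl}

Methods that extract $f_V$ from jet substructure have relied on a model of gluon-fusion events. We have replaced that model by one property, the independence of the two forward jets. Equation (\ref{eq:main}) gives its leading violation at tree level. Gluon exchange does not contribute at first subleading power, and the remaining terms are a few parts in $10^4$ at a typical point. Equation (\ref{eq:LL}) extends the independence to any multiplicity at leading logarithmic accuracy.

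Under the factorization assumption (J), the correlation of the two JEPs separates the SM from pure VBF and pure GF without templates. Equation (\ref{eq:fV}) measures $f_V$ from the quark profile alone, and correctly counts the GF events with two quark jets, which no flavour tagger can identify. Equation (\ref{eq:CR}) gives the best precision for such a measurement. At leading power, Eq.~(\ref{eq:three}) removes the quark profile too.

The improvement is in model dependence. If the templates were known exactly, a likelihood classifier would need fewer events than our method, which for moderate jet discrimination requires the high-luminosity LHC. Natural next steps are:
\begin{itemize}
\item a next-to-leading-order calculation of the correlation with realistic cuts;
\item a measurement of the JEP correlation in widely separated dijets, as a test of (J).
\end{itemize}

\end{document}
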